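\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}
{\hspace*{\fill}$\Box$\endtrivlist}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\kb}{\overline{\kappa}}

\begin{document}
\title{The Hasse principle for torsors over function fields with pseudo real
closed constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real analogue of Serre's Conjecture II, a Hasse principle with respect to
orderings, is proved for all semi-simple simply connected groups over the
function field of a curve over a pseudo real closed field. The proof also gives
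Serre's Conjecture II for curves over any perfect pseudo algebraically closed
field. Both results are derived from the construction of a geometrically
irreducible family of trivializations of a torsor. Curves over the totally
$S$-adic numbers are treated as well.
\end{abstract}

\section{Introduction}

$F$ is an infinite perfect field with algebraic closure $\Fb$, and $K$ is a
finitely generated extension of $F$ of transcendence degree one. Let $G$ be a
semi-simple simply connected group over $K$ and $E$ a right $G$-torsor.
Varieties are quasi-projective. The field $F$ is {\it pseudo real closed} (PRC)
if every smooth geometrically connected $F$-variety having a point in each real
closure of $F$ has an $F$-point. A PRC field without orderings is {\it pseudo
algebraically closed} (PAC). The {\it virtual cohomological dimension} $vcd(L)$
of a field $L$ is the cohomological dimension of $L(\sqrt{-1})$. If $F$ is PRC,
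then $vcd(K)\leq 2$.

A conjecture of Colliot-Th\'el\`ene, the {\it Hasse Principle Conjecture II}
(see \cite{BP2}), concerns torsors under semi-simple simply connected groups
over a perfect field with $vcd\leq 2$. It says that such a torsor is trivial if
it is trivial over all real closures. For fields without orderings this is
Serre's Conjecture II, which also has a version for imperfect fields
(\cite{Se}, 5.5). Both conjectures are proved in \cite{BP1,BP2} for classical
groups and for $G_2$ and $F_4$. Results for other types, mainly for quasi-split
groups, are in \cite{Gi,Ch}. Serre's conjecture holds for function fields of
complex surfaces \cite{JHS}. Building on this, Starr proved it for $K$ when $F$
is PAC and either has characteristic zero or contains all roots of unity
(\cite{Sta}, Theorem 1.1).

We prove the following, with no restriction on the type or on the form of $G$.

\begin{theorem}\label{main}
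Suppose that $F$ is PRC. If $E$ has a point in every real closure $K_\xi$ of
$K$, then $E$ has a point in $K$. Hence the map
$H^1(K,G)\rightarrow\prod_\xi H^1(K_\xi,G)$ is injective. In particular,
$H^1(K,G)=1$ if $F$ is a perfect PAC field of any characteristic.
\end{theorem}

\begin{remarks}{\rm
The theorem covers all groups of type $E_6$, $E_7$, $E_8$ and all trialitarian
groups, for instance over $\mathbb{Q}^{tr}(t)$, where $\mathbb{Q}^{tr}$ is the
field of totally real algebraic numbers. Its last assertion removes the
hypothesis on roots of unity from Starr's theorem. We do not prove the
conjecture for arbitrary fields. In particular, $\mathbb{R}(x,y)$ is not
covered; see \S 3 for what the method gives there.

Simple connectedness is needed. Let $F$ be PAC of characteristic $\neq 2$ and
let $a\in F$ be a non-square. The quaternion algebra $(a,t)$ is ramified at
$t=0$ and so defines a non trivial ${\rm PGL}_2$-torsor over $F(t)$.}
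\hfill $\Box$
\end{remarks}

The proof uses modifications of torsors on a curve by points of affine
Grassmannians, as in the uniformization theorems of \cite{DS} and \cite{He}. Our
reference for affine Grassmannians is \cite{Zh}. {\it We first list the results
on algebraic groups that are needed.}

\begin{proposition}\label{known}
{\rm (a) (\cite{St1}; \cite{BS}, 8.6).} Over a $C_1$-field, every connected
reductive group is quasi-split and all its torsors are trivial.\\
{\rm (b) (\cite{St2}).} Over an infinite field, the group of rational points of
a quasi-split semi-simple simply connected group is generated by the rational
points of the unipotent radicals of two opposite Borel subgroups.\\
{\rm (c) (\cite{BS}, 7.9).} The variety of maximal tori of a connected reductive
group is rational over the base field.\\
{\rm (d) (\cite{Sc}).} Over a perfect field with $vcd\leq 1$, a homogeneous
space of a connected linear group has a rational point if it has a point in
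every real closure.
\end{proposition}

Let $\kappa$ be a perfect field, $k=\kappa((\pi))$ and $O=\kappa[[\pi]]$. The
maximal unramified extension $k^{nr}$, with valuation ring $O^{nr}$, is a
$C_1$-field. For an absolutely almost simple, simply connected group $G$ over
$k$, a {\it facet} is a simplex of the building of $G$ over $k^{nr}$. Its
{\it type} is the set of the types of its vertices. It is {\it rational} if it
is stable under $Gal(\kb/\kappa)$.

\begin{proposition}[\cite{BT,KP}]\label{BT}
{\rm (a)}. $G(k^{nr})$ preserves types and is transitive on the facets of each
type. The stabilizer of a rational facet $f$ is $\cG_f(O^{nr})$, where the
parahoric model $\cG_f$ is smooth and affine over $O$ with connected fibres.\\
{\rm (b)}. The facets having $f$ as a face correspond, compatibly with the
Galois action, to the parabolic subgroups of $\cG_f\times_O\kb$. Types
correspond to conjugacy classes.\\
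{\rm (c)}. If $G$ is anisotropic, then there is exactly one rational facet.\\
{\rm (d)}. Let $G$ be isotropic and let $c$ be a maximal rational facet. The
vertices of $c$ form at least two Galois orbits, and $G(k)$ is generated by the
groups $\cG_f(O)$ for the rational faces $f$ of $c$. The subgroup $G(k)^+$,
generated by the $k$-points of the unipotent radicals of the parabolic
$k$-subgroups, is transitive on the maximal rational facets.
\end{proposition}

Theorem \ref{main} is deduced in \S 2 from the next statement, in which $F$ is
an arbitrary infinite perfect field.

\begin{theorem}\label{family}
Let $K=F(C)$ for a smooth projective geometrically connected curve $C$ and let
$G$ be absolutely almost simple. Suppose that $E$ has a point in the completion
$K_x$ for every closed point $x$ of $C$. Let $F_1,\dots,F_r\subset\Fb$, with
$r\geq 0$, be finite extensions of $F$ such that $E(F_jK)\neq\emptyset$. Then
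there is a smooth geometrically connected $F$-variety $X$ such that:\\
{\rm (a)} $X(F_j)\neq\emptyset$ for $j=1,\dots,r$,\\
{\rm (b)} $E(F'(C))\neq\emptyset$ for every field $F'\supset F$ with
$X(F')\neq\emptyset$.
\end{theorem}

\section{The proof of Theorem \ref{main}}

\subsection{Reduction to Theorem \ref{family}}

In the first two lemmas the notation is that of Proposition \ref{BT}.

\begin{lemma}\label{conseq}
Let $f$ be a rational facet.\\
{\rm (a)}. A $\cG_f$-torsor over $O$ having a $k$-point has an $O$-point.\\
{\rm (b)}. Let $G(k)^\circ$ be the subgroup generated by the elements
$\lambda(a)$, for $\lambda:\mathbb{G}_m\rightarrow G$ a homomorphism over $k$
and $a\in k^*$. Then $G(k)=G(k)^\circ\cdot\cG_f(O)$.
\end{lemma}

\begin{proof}
The unipotent radical $U$ of a parabolic $k$-subgroup is the group contracted by
some $\lambda$, and $u\mapsto u\lambda(\pi)u^{-1}\lambda(\pi)^{-1}$ is a
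bijection of $U(k)$. Thus $G(k)^+\subset G(k)^\circ$. Every rational facet is a
face of a maximal one. By Proposition \ref{BT} (c) and (d), two rational facets
of the same type are therefore conjugate under $G(k)^\circ$. For $g\in G(k)$,
this applies to $f$ and $gf$ and gives (b).

In (a), the $k$-point identifies the $O^{nr}$-points of the torsor with a Galois
stable coset $g\,\cG_f(O^{nr})$. The facet $gf$ is rational, so it equals $hf$
for some $h\in G(k)$. Then $h$ is an $O$-point.
\end{proof}

\begin{lemma}\label{local}
Let $E$ be a $G$-torsor over $k$ and let $\kappa_1,\dots,\kappa_s$, $s\geq 0$,
be finite extensions of $\kappa$ such that $E$ has a point in each
$k_i=\kappa_i((\pi))$. Suppose that every homogeneous space of a connected
linear $\kappa$-group having a point in each $\kappa_i$ has a $\kappa$-point.
Then $E(k)\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $G'$ be the automorphism group of $E$. By Proposition \ref{known} (a) there
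is a point $e\in E(k^{nr})$. It gives an isomorphism $\phi_e:G\rightarrow G'$
over $k^{nr}$. The induced bijection between types does not depend on $e$, and
hence commutes with the Galois action. We use it to identify types.

Let $c,c'$ be maximal rational facets for $G,G'$, of types $J,J'$. Since
$E(k_i)\neq\emptyset$, the maximal $k_i$-rational facets of $G$ and of $G'$ all
have the same type $J_i$, and $J_i\supset J\cup J'$. So $c'$ is a face of a
$k_i$-rational facet of type $J\cup J'$. By Proposition \ref{BT} (b), the facets
of type $J\cup J'$ having $c'$ as a face form a projective homogeneous space
over $\kappa$. This space has a point in each $\kappa_i$ and hence in $\kappa$.
The maximality of $c'$ yields $J\subset J'$, and by symmetry $J=J'$.

The set $\{e\in E(k^{nr})\,|\ \phi_e(c)=c'\}$ is now a Galois stable orbit of
$\cG_c(O^{nr})$. It defines a $\cG_c$-torsor over $O$ with generic fibre $E$. By
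Lemma \ref{conseq} (a), applied over $k_i$, the special fibre of this torsor has
a point in each $\kappa_i$. Thus it has a $\kappa$-point, which lifts to $O$ by
smoothness.
\end{proof}

We return to the notation of Theorem \ref{main}. Finite extensions
$F_1,\dots,F_r$ of $F$, with $r\geq 0$, form a {\it test family} if every smooth
geometrically connected $F$-variety having a point in each $F_j$ has an
$F$-point. Restriction of scalars shows that, for any finite extension $F'/F$,
the factors of the algebras $F'\otimes_FF_j$ then form a test family for $F'$.
Theorem \ref{family} has the following consequence.

\begin{proposition}\label{test}
Let $F_1,\dots,F_r$ be a test family for $F$. If
$E(K\otimes_FF_j)\neq\emptyset$ for all $j$, then $E(K)\neq\emptyset$.
\end{proposition}

\begin{proof}
One has $G=\prod R_{K_i/K}G_i$ with $K_i/K$ finite separable and $G_i$
absolutely almost simple, and correspondingly $E=\prod R_{K_i/K}E_i$. We replace
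$K,G,E$ by $K_i,G_i,E_i$ and $F$ by its algebraic closure in $K_i$. Then $K$ and
$G$ are as in Theorem \ref{family}.

Let $x$ be a closed point of $C$ with residue field $\kappa$. The factors of the
algebras $K_x\otimes_FF_j$ are fields $\kappa_i((\pi))$, where the $\kappa_i$
form a test family for $\kappa$, and $E$ has a point in each of them. By Lemma
\ref{local}, $E(K_x)\neq\emptyset$. So Theorem \ref{family} applies. The variety
$X$ has a point in each $F_j$, hence in $F$, and thus $E(K)\neq\emptyset$.
\end{proof}

{\it Proposition \ref{test} implies Theorem \ref{main}.} Let $R$ be a real
closure of $F$. Each factor of $K\otimes_FR$ has $vcd\leq 1$, and its real
closures are real closures of $K$. By Proposition \ref{known} (d), $E$ has a
point in $K\otimes_FR$, and therefore in $K\otimes_FF_R$ for some finite
extension $F_R\subset R$ of $F$. The orderings of $F$ that extend to $F_R$ form
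an open subset of the compact space of all orderings. Thus there are finitely
many of these fields, say $F_1,\dots,F_r$, such that every real closure of $F$
contains a copy of one of them. (If $F$ has no ordering, then $r=0$.) Since $F$
is PRC, they form a test family, and so $E(K)\neq\emptyset$. The injectivity
follows by applying this to the variety of isomorphisms between two $G$-torsors,
which is a torsor under an inner form of $G$.

\subsection{Models and the position of the poles}

The rest of \S 2 is the proof of Theorem \ref{family}. By Proposition
\ref{known} (a), there is a finite extension $F_0\subset\Fb$ of $F$ such that
$G$ is quasi-split and $E$ is trivial over $F_0K$. Choose $p_j\in E(F_jK)$ for
$j=0,\dots,r$.

Let $\Sigma$ be a finite non empty set of closed points of $C$ such that, outside
$\Sigma$, the group $G$ extends to a semi-simple group scheme, $E$ extends to a
torsor and the $p_j$ extend to sections. At each $x\in\Sigma$ we glue in a
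parahoric model of $G$ over the completed local ring $O_x$ and, using a point of
$E(K_x)$, its trivial torsor. The result is a smooth affine group scheme $\cG$
over $C$ with connected fibres, and a $\cG$-torsor $\cE$ over $C$ with generic
fibre $E$.

A {\it pole} of an element of $E(\Fb K)$, or of $G(\Fb K)$, is a point
$x\in C(\Fb)$ where it does not extend to a section of $\cE$, or of $\cG$. Write
$F(x)\subset\Fb$ for the field of definition of $x$. We say that $x$ is\\
(a) {\it admissible} if $x$ lies outside $\Sigma$ and the fibre $\cG_x$ is
isotropic over $F(x)$,\\
(b) {\it $F'$-primitive}, for a finite extension $F'\subset\Fb$ of $F$, if
$F'\subset F(x)$.

The first property depends only on the closed point of $C$ under $x$. The second
says that the closed points of $C_{F'}$ and of $C$ under $x$ have the same
residue field. A Borel subgroup of $G$ over $F_0K$ extends over
$C_{F_0}\setminus\Sigma$ by properness. Therefore $\cG_x$ is quasi-split over
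$F(x)$ for every $F_0$-primitive point $x$ outside $\Sigma$, and such a point is
admissible.

\begin{lemma}\label{primitive}
Let $F'\subset\Fb$ be a finite extension of $F$, let $\Aff$ be an affine space
over $F'$ and let $U\subset C_{F'}$ be open. Let $D\subset\Aff\times U$ be a
closed subset containing no fibre $\Aff\times\{x\}$ with $x\in U(\Fb)$. Then,
for a Zariski dense set of $a\in\Aff(F')$, the set $D_a=\{x\,|\ (a,x)\in D\}$ is
finite and consists of $F'$-primitive points.
\end{lemma}

\begin{proof}
The affine space $R=R_{F'/F}\Aff$ becomes over $\Fb$ the product of the
conjugates ${}^\tau\!\Aff$, for the $F$-embeddings $\tau:F'\rightarrow\Fb$. For
$\tau\neq id$ consider the pairs $((a_\rho)_\rho,x)\in R\times C$ with
$(a_{id},x)\in D$ and $(a_\tau,x)\in{}^\tau\!D$. They form a set of codimension
at least two in each fibre $R\times\{x\}$, so its projection to $R$ is not
dense. The set where $D_{a_{id}}$ is infinite is not dense either.

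As $F$ is infinite, the points $a\in R(F)=\Aff(F')$ outside these finitely many
sets are dense. Take such an $a$ and $x\in D_a$. If $\tau\in Gal(\Fb/F)$ fixes
$x$, then $(\tau a,x)\in{}^\tau\!D$, and thus $\tau$ is the identity on $F'$.
Hence $F'\subset F(x)$.
\end{proof}

Taking for $D$ the graph of a non constant function, one sees that there are
infinitely many $F_0$-primitive points. The next lemma adapts the classical
argument which deduces approximation in a group from approximation in its tori.

\begin{lemma}\label{move}
For each $j$ there is an element of $E(F_jK)$ all of whose poles are admissible
and $F_j$-primitive.
\end{lemma}

\begin{proof}
Write $F'=F_j$, $K'=F'K$ and let $\Sigma'\subset C_{F'}$ be the preimage of
$\Sigma$. Let $\Delta\subset G(K')$ be the subgroup of the elements whose poles
outside $\Sigma$ are $F'$-primitive. We claim:

\medskip
{\it The closure of $\Delta$ in $\prod_{x\in\Sigma'}G(K'_x)$ contains
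$\prod_{x\in\Sigma'}G(K'_x)^\circ$.}
\medskip

It suffices to approximate an element with component $\lambda(a)$ at one point
$x\in\Sigma'$ and component $1$ at the others. Let $T_x$ be a maximal torus over
$K'_x$ containing the image of $\lambda$. The orbit map from $G$ to the variety
of maximal tori is smooth, hence open on $K'_x$-points. By Proposition
\ref{known} (c), there is thus an $h\in G(K'_x)$, arbitrarily close to $1$, such
that $T=hT_xh^{-1}$ is defined over $K'$. So we may replace $\lambda$ by
$\mu=h\lambda h^{-1}$.

The cocharacter $\mu$ of $T$ is defined over a finite separable extension $K''$
of $K'$ contained in $K'_x$. Let $C''\rightarrow C_{F'}$ be the corresponding
covering. The inclusion $K''\subset K'_x$ gives a point $y_0$ of $C''$ above $x$
with $K''_{y_0}=K'_x$. Consider the homomorphism
\[ \psi:R_{K''/K'}\mathbb{G}_m\rightarrow T\subset G,\qquad
\psi(f)=N_{K''/K'}(\mu(f)). \]
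It extends to a homomorphism $R_{C''/C_{F'}}\mathbb{G}_m\rightarrow\cG$ outside
a finite set $\Sigma''\supset\Sigma'$. For the points $y$ of $C''$ above
$\Sigma''$ put $c_y=a$ if $y=y_0$ and $c_y=1$ otherwise. Let $m$ be large and
suppose that $f\in c_y(1+\pi_y^mO_y)$ for all these $y$. Then $\psi(f)$ is close
to $\mu(a)$ at $x$ and close to $1$ at the other points of $\Sigma''$. In
particular it has no pole in $\Sigma''\setminus\Sigma'$. Its poles outside
$\Sigma''$ lie under zeros or poles of $f$.

We take $f=f_1/f_2$, where $f_1,f_2$ are regular away from the points $y$ and
\[ f_1\in c_y\pi_y^{-n}(1+\pi_y^mO_y),\qquad
f_2\in\pi_y^{-n}(1+\pi_y^mO_y)\qquad\mbox{for all }y. \]
For large $n$, by Riemann--Roch, the pairs $(f_1,f_2)$ form a non empty affine
space over $F'$, on which the values of $f_1$ and of $f_2$ at any other
geometric point of $C''$ are non constant. Apply Lemma \ref{primitive} to the
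set of the pairs $((f_1,f_2),u)$, with $u\notin\Sigma''$, such that $f_1f_2$
vanishes at a point above $u$. It provides an $f$ with $\psi(f)\in\Delta$. This
proves the claim.

For $x\in\Sigma'$ choose $g_x\in G(K'_x)$ with $p_jg_x\in\cE(O_x)$. The group
$\cG(O_x)$ is open in $G(K'_x)$. By the claim and Lemma \ref{conseq} (b), there
is a $\gamma\in\Delta$ with $\gamma\in g_x\cG(O_x)$ for all $x\in\Sigma'$. A
pole $u$ of $p_j\gamma$ then lies outside $\Sigma$ and is a pole of $\gamma$. So
it is $F'$-primitive and $K'_u=F(u)((\pi))$. Since $G(K'_u)\neq\cG(O_u)$, the
group $G$ is isotropic over $K'_u$, by Proposition \ref{BT} (c). A proper
parabolic subgroup extends over $O_u$, and hence $\cG_u$ is isotropic over
$F(u)$.
\end{proof}

From now on $p_j$ denotes the element given by Lemma \ref{move}.

\subsection{A connected group of rational sections}

In this subsection we work over $\Fb$. Let $\Gamma\subset G(\Fb K)$ be the group
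of the elements having only admissible poles. A {\it family} $(\gamma_t)_{t\in T}$
is a morphism $U\times T\rightarrow\cG$ over $C$, with $U\subset C_{\Fb}$ open
and dense and $T$ an irreducible affine variety, such that every member
$\gamma_t$ lies in $\Gamma$. It extends over $\{x\}\times T$ for every non
admissible $x$, so we may suppose that the complement of $U$ consists of
admissible points.

The next result is a variant of the connectedness of the group of maps from an
affine curve to a simply connected group (see \cite{LS}, where an argument of
Drinfeld is used).

\begin{proposition}\label{connected}
For every $\gamma\in\Gamma$ there is a family containing $1$ and $\gamma$.
\end{proposition}

\begin{proof}
The elements having this property form a subgroup $\Gamma^0$, as one sees by
taking products of parameter spaces.

Let $U^+,U^-$ be the unipotent radicals of opposite Borel subgroups of $G$ over
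$\Fb K$. As varieties they are affine spaces. Apply Proposition \ref{known} (b)
to the generic point of $G$. It shows that a sufficiently long product map
\[ \omega:\Aff^N=U^+\times U^-\times\cdots\times U^+\times U^-\rightarrow G \]
has a section $\sigma:V\rightarrow\Aff^N$ over a dense open subset $V$ of $G$.
Choose $g_0\in V(\Fb K)$ and put $a_0=\sigma(g_0)$.

Let $S\subset C(\Fb)$ be a finite set, containing the points above $\Sigma$,
outside which these data extend. Thus, over $C_{\Fb}\setminus S$, the map
$\omega$ takes values in $\cG$, the map $\sigma$ is a section of $\omega$ over
an open subset $\cV$ of $\cG$, and $g_0$ is a section of $\cV$. Let
$S_0\subset S$ consist of the non admissible points. Choose an admissible point
$z_0\notin S$, and let $A$ be the ring of the functions that are regular outside
$S\cup\{z_0\}$. For $a\in A^N$, the element $\omega(a)$ lies in $\Gamma$ as soon
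as it has no pole in $S_0$.

\medskip
{\it Step 1. For every $m\geq 1$ the map
$\Gamma^0\rightarrow J:=\prod_{x\in S_0}\cG(O_x/\pi_x^m)$ is surjective.}

$J$ is a smooth connected algebraic group over $\Fb$. Let $L$ be its function
field. By smoothness, the generic point of $J$ lifts to elements
$g_x\in\cG(L[[\pi_x]])$. The lifts form an open subset of $G(L((\pi_x)))$, so we
can choose $g_x$ in $V$. Then $g_x=\omega(a_x)$ with $a_x\in L((\pi_x))^N$.

Since poles at $z_0$ are allowed, $A\otimes L$ is dense in
$\prod_{x\in S_0}L((\pi_x))$. Hence there is an $a\in(A\otimes L)^N$ such that,
for all $x\in S_0$, the element $\omega(a)$ lies in $\cG(L[[\pi_x]])$ and is
congruent to $g_x$ modulo $\pi_x^m$. There is a dense affine open subset $T$ of
$J$ with $a\in(A\otimes O(T))^N$. Then $\omega(a)$ is a family
$(\gamma_t)_{t\in T}$, and $\gamma_t$ has image $t$ in $J$. For fixed $t_0$ all
$\gamma_t\gamma_{t_0}^{-1}$ lie in $\Gamma^0$. The image of $\Gamma^0$ is thus a
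subgroup containing a dense open set, and so equals $J$.

\medskip
{\it Step 2. $\Gamma^0=\Gamma$.}

By continuity there are integers $m_1,m,m_2$, chosen in this order, such that at
every $x\in S_0$:\\
(i) if $a\equiv a_0$ modulo $\pi_x^{m_1}$, then
$\omega(a)g_0^{-1}\in\cG(O_x)$,\\
(ii) if $g\in\cG(O_x)$ and $g\equiv 1$ modulo $\pi_x^m$, then $gg_0\in V$ and
$\sigma(gg_0)\equiv a_0$ modulo $\pi_x^{m_1}$,\\
(iii) if $a\equiv a_0$ modulo $\pi_x^{m_2}$, then $\omega(a)g_0^{-1}$ lies in
$\cG(O_x)$ and is congruent to $1$ modulo $\pi_x^m$.

Let $\gamma\in\Gamma$. By Step 1 we may suppose that $\gamma\equiv 1$ modulo
$\pi_x^m$ for all $x\in S_0$. Choose a finite dimensional subspace $M\subset A$
of functions which vanish to order at least $m_2$ on $S_0$ and have no common
zero outside $S\cup\{z_0\}$. By (iii), the elements
$n_b=\omega(a_0+b)g_0^{-1}$, for $b\in M^N$, form a family with $n_0=1$. So
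they lie in $\Gamma^0$.

Let $U$ be the complement of $S$, $z_0$ and the poles of $\gamma$, and put
\[ D=\{(b,x)\in M^N\times U\,|\ (\gamma n_bg_0)(x)\notin\cV\}. \]
For fixed $x\in U$, the map $b\mapsto(a_0+b)(x)$ is onto $\Aff^N$, and the image
of $\omega$ in the irreducible fibre $\cG_x$ contains the dense open set
$\cV_x$. Therefore $D$ contains no fibre $M^N\times\{x\}$. All these data are
defined over a finite extension of $F_0$. By Lemma \ref{primitive}, there is a
$b$ such that $D_b$ consists of $F_0$-primitive, hence admissible, points.

Put $\gamma'=\gamma n_b$ and $a=\sigma(\gamma'g_0)$. By the choice of $b$, the
vector $a$ is regular at all non admissible points outside $S$. By (iii) and
(ii), $a\equiv a_0$ modulo $\pi_x^{m_1}$ for $x\in S_0$. By (i), the elements
\[ \omega(a_0+s(a-a_0))\,g_0^{-1},\qquad s\in\Aff^1, \]
form a family. It contains $1$ and $\gamma'$. Thus $\gamma'$ and $\gamma$ lie in
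$\Gamma^0$.
\end{proof}

\subsection{Modifications at an admissible point}

Let $H$ be an isotropic, absolutely almost simple, simply connected group over a
perfect field $\kappa$. Let $Gr=LH/L^+H$ be its affine Grassmannian. The class
of $1$ is called the base point. We cover $Gr$ by generalized Demazure
varieties. The connectedness of the fibres of such maps is known (see
\cite{CHL}); we include the short argument.

\begin{lemma}\label{demazure}
Let $Q_1$ be a finite subset of $H(\kappa((\pi)))/H(\kappa[[\pi]])$ and let
$Q_2$ be a subscheme of finite type of $Gr_{\kb}$. There are a smooth projective
geometrically connected $\kappa$-variety $Y$ and a morphism $q:Y\rightarrow Gr$
such that $q(Y(\kappa))\supset Q_1$, $q(Y(\kb))\supset Q_2(\kb)$, and every non
empty fibre of $q$ over a $\kb$-point is connected.
\end{lemma}

\begin{proof}
Choose a maximal rational facet $c$ having the vertex fixed by $L^+H$ as a face.
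Let $I\subset L^+H$ be its parahoric subgroup. For a sequence $P_1,\dots,P_n$ of
parahoric subgroups belonging to rational faces of $c$, put
\[ Y=P_1\times^IP_2\times^I\cdots\times^IP_n/I \]
and let $q$ be the product map. The variety $Y$ is an iterated bundle of flag
varieties $P_i/I$. It is smooth, projective and geometrically connected. The
images of $Y(\kappa)$ and $Y(\kb)$ can only grow when terms are added at either
end of the sequence. By Proposition \ref{BT} (d), the condition on $Q_1$ holds
for a suitable sequence.

Over $\kb$, let $B\subset I$ be an Iwahori subgroup, and let $B_s\supset B$ be
the parahoric subgroup attached to a simple affine reflection $s$. Since $c$ has
at least two Galois orbits of vertices, some rational face of $c$ has no vertex
of type $s$. The parahoric subgroup of this face contains $B_s$. Now $Q_2$ is
contained in finitely many $B$-orbits, and each of these lies in the image of a
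product of groups $B_s$. This gives the condition on $Q_2$.

Each $P_i$ is, over $\kb$, a product of groups $B_s$. Hence $Y_{\kb}$ is the
image of a variety $Y'=B_{s_1}\times^B\cdots\times^BB_{s_l}/B$, compatibly with
the maps to $Gr$, and it suffices to consider the fibres of $Y'\rightarrow Gr$.
A composition of proper surjections with connected fibres has connected fibres.
By induction on $l$, we only need to treat the map
$B_s\times^BQ\rightarrow Gr$ for a closed $B$-stable subvariety $Q$. Its fibre
over $y$ is
\[ \{gB\in B_s/B\cong\mathbb{P}^1\,|\ g^{-1}y\in Q\}. \]
The $B_s$-orbit of $y$ consists of one $B$-orbit, or of two $B$-orbits of which
one lies in the closure of the other. If $Q$ contains the whole $B_s$-orbit, the
fibre is $\mathbb{P}^1$. If $Q$ contains only the smaller $B$-orbit, the fibre
is one point, by the Bruhat decomposition. Otherwise the fibre is empty.
\end{proof}

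\subsection{The last step}

We define a scheme of trivializations and show that it is smooth along a
connected set containing the $p_j$ and their conjugates. The use of smoothness
to single out a geometrically irreducible component is familiar from the theory
of rational curves (compare \cite{Ko}).

Let $\Pi\subset E(\Fb K)$ be the finite set of all Galois conjugates of
$p_0,\dots,p_r$. For $p,p'\in\Pi$ one has $p'=p\gamma$ with $\gamma\in\Gamma$.
For each such pair we choose, by Proposition \ref{connected}, a family
$(\gamma_t)_{t\in T}$ containing $1$ and $\gamma$. Let $Z$ be a finite set of
admissible closed points of $C$ outside which the elements of $\Pi$ and these
families are regular. Let $z_\infty\notin Z\cup\Sigma$ be a closed point under
an $F_0$-primitive point.

For $z\in Z\cup\{z_\infty\}$ we identify $O_z$ with $F(z)[[\pi]]$ and
$\cG_{O_z}$ with the constant group scheme given by its special fibre $H_z$. We
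also trivialize $\cE$ over $O_z$, which is possible by Lemma \ref{conseq} (a). A
rational section of $\cE$ now has a class in the affine Grassmannian $Gr_z$ of
$H_z$, at each point above $z$.

\medskip
{\it The parameter space.} For $z\in Z$ choose $q_z:Y_z\rightarrow Gr_z$ by
Lemma \ref{demazure}. For $Q_1$ we take the base point and the classes of the
$p_j$ at their poles above $z$. These classes are $F(z)$-rational, because the
poles of $p_j$ are $F_j$-primitive. We take $Q_2$ so large that the classes of
all $p\gamma_t$, for all the chosen families and all geometric points above $z$,
lie in the image of $q_z$. Put
\[ W_1=\prod_{z\in Z}R_{F(z)/F}Y_z. \]

Write $\kappa=F(z_\infty)$ and $H=H_{z_\infty}$. The group $H$ is quasi-split;
let $U$ be the unipotent radical of a Borel subgroup. The span of the conjugates
of $Lie(U)$ under $H(\kappa)$ is stable under $H$, since $H(\kappa)$ is dense.
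Over $\kb$ it contains all root vectors, and hence all coroot vectors. As $H$ is
simply connected, it equals $Lie(H)$. Multiplying finitely many conjugates of
$U$, one obtains a morphism $\nu:\Aff^d\rightarrow H$ over $\kappa$ with
$\nu(0)=1$ and surjective differential at $0$.

Choose $n$ such that $H^1(C,Lie(\cG)(nz_\infty))=0$. Let $W_2$ be the affine
space over $F$ of the $d$-tuples of polynomials in $\pi^{-1}$ over $\kappa$, of
degree at most $n$ and without constant term. The map $w_2\mapsto\nu(w_2)$ gives
a morphism $W_2\rightarrow R_{\kappa/F}Gr_{z_\infty}$.

The variety $W=W_1\times W_2$ is smooth. By the gluing description of the affine
Grassmannian (see \cite{Zh}), it parametrizes a family of $\cG$-torsors $\cE_w$
over $C$, identified with $\cE$ outside $Z\cup\{z_\infty\}$. A section of
$\cE_w$ is a section of $\cE$ over the complement of $Z\cup\{z_\infty\}$ whose
classes in the affine Grassmannians are those given by $w$.

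Let $X'$ be the scheme of the pairs $(w,s)$ with $w\in W$ and $s$ a section of
$\cE_w$ over $C$. It is affine and of finite type over $W$, since $C$ is
projective and the torsors are affine over $C$. Restriction of $s$ to the
generic point shows that $X'$ has property (b) of Theorem \ref{family}.

\medskip
{\it $X'$ is smooth at every $\Fb$-point $(w,s)$ with $w=(w_1,0)$.}

Let $A'\rightarrow A$ be a surjection of local Artin $\Fb$-algebras with one
dimensional kernel. Consider an $A$-point of $X'$ centred at $(w,s)$. Its image
in $W$ lifts to $A'$. For a given lift, the obstruction to lifting the section
lies in $H^1(C_{\Fb},\mathcal{N})$, where $\mathcal{N}$ is the adjoint bundle of
$\cE_w$. The section $s$ identifies $\mathcal{N}$ with $Lie(\cG)$. By the choice
of $n$, the boundary map
\[ \delta:H^0(C_{\Fb},\mathcal{N}(nz_\infty)/\mathcal{N})\rightarrow
H^1(C_{\Fb},\mathcal{N}) \]
is therefore surjective.

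Change the lift by a tangent vector $v$ of $W_2$ at $0$. This changes the gluing
at $z_\infty$ by the polar part $d\nu(v)$, and so it changes the obstruction by
$\pm\delta(d\nu(v))$. Every polar part of order at most $n$ has the form
$d\nu(v)$. Thus the obstruction vanishes for a suitable lift, which proves
smoothness.

\medskip
{\it The component $X$.} Let $\Omega\subset X'(\Fb)$ be the set of the points
$((w_1,0),p)$ with $p\in\Pi$. It is stable under $Gal(\Fb/F)$. It contains an
$F_j$-point for each $j=0,\dots,r$. Indeed,
\[ W_1(F_j)=\prod_{z\in Z}\ \prod_{z'}Y_z(F_j(z')), \]
where $z'$ runs over the closed points of $C_{F_j}$ above $z$. The class of
$p_j$ at $z'$ belongs to the set $Q_1$ chosen for $z$, whether or not $z'$ is a
pole. So it lifts to $Y_z(F_j(z'))$. Moreover, $p_j$ has no pole at $z_\infty$.

Consider two points of $\Omega$, with sections $p$ and $p'$, and the family
$(\gamma_t)_{t\in T}$ chosen for this pair. Let
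$\widetilde{T}\subset T\times W_1$ be the closed subvariety of the pairs
$(t,w_1)$ such that $w_1$ maps to the classes of $p\gamma_t$ at all points above
$Z$. By Lemma \ref{demazure}, the map $\widetilde{T}\rightarrow T$ is proper and
surjective with connected fibres. Hence $\widetilde{T}$ is connected. The
morphism
\[ \widetilde{T}\rightarrow X'_{\Fb},\qquad(t,w_1)\mapsto((w_1,0),p\gamma_t), \]
takes values in the smooth locus, and its image contains the two given points.

Thus $\Omega$ lies in a single connected component of the smooth locus of
$X'_{\Fb}$. Since $\Omega$ is non empty and Galois stable, this component is
Galois stable. It descends to a smooth geometrically connected open subscheme
$X$ of $X'$, which has the properties (a) and (b). This proves Theorem
\ref{family}, and with it Theorem \ref{main}. \hfill $\Box$

\section{Comments and Examples}

The construction of $X$ works for every field of constants with $vcd\leq 1$.

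\begin{proposition}\label{vcd}
Suppose that $vcd(F)\leq 1$. Let $K=F(C)$ and $G$ be as in Theorem
\ref{family}, and suppose that $E$ has a point in every real closure of $K$.
Then there is a smooth geometrically connected $F$-variety $X$, having a point
in every real closure of $F$, such that $E$ is trivial over $F'(C)$ whenever
$X(F')\neq\emptyset$. In particular, $E$ becomes trivial after a regular
extension of $F$ to which all orderings of $F$ extend.
\end{proposition}

\begin{proof}
Choose $F_1,\dots,F_r$ as at the end of \S 2.1. Let $\kappa$ be the residue
field of a closed point $x$. Every real closure of $\kappa$ contains a factor of
some $\kappa\otimes_FF_j$. By Proposition \ref{known} (d), these factors satisfy
the hypothesis of Lemma \ref{local}. So $E(K_x)\neq\emptyset$, and Theorem
\ref{family} applies. For the last assertion take the function field of $X$.
\end{proof}

For $F=\mathbb{R}(t)$, a rational point on $X$ would give the Hasse principle
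over the function field of a real surface. Our argument does not provide such a
point.

\bigskip
\noindent{\bf Examples}.\\
(1). The field $\mathbb{Q}^{tr}$ is PRC (\cite{MB,Po}). Let $K$ be the function
field of a curve over $\mathbb{Q}^{tr}$. A group of type $E_8$ is simply
connected and is its own automorphism group. By Theorem \ref{main}, two groups
of type $E_8$ over $K$ are isomorphic if they are isomorphic over every real
closure of $K$.\\
(2). Let $F$ be the subfield of $\overline{\mathbb{F}_p(u)}$ fixed by two
automorphisms over $\mathbb{F}_p(u)$. For almost all pairs, in the sense of the
Haar measure, $F$ is a perfect PAC field containing only finitely many roots of
unity (see \cite{FJ}). Such a field is excluded in \cite{Sta}, Theorem 1.1. By
Theorem \ref{main}, Serre's Conjecture II holds for all function fields of
curves over $F$.

\bigskip
Proposition \ref{test} also applies to $p$-adic conditions. Let $S$ be a finite
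set of places of $\mathbb{Q}$, and let $\mathbb{Q}^S$ be the largest algebraic
extension of $\mathbb{Q}$ in which they split completely. For $v\in S$, let
$\mathbb{Q}_v^{alg}$ be the field of the algebraic numbers in $\mathbb{Q}_v$. By
\cite{MB,Po}, a smooth geometrically connected variety over $\mathbb{Q}^S$ has a
rational point if it has a point in $\mathbb{Q}_v^{alg}$ for every $v\in S$ and
every embedding $\iota:\mathbb{Q}^S\rightarrow\mathbb{Q}_v^{alg}$.

\begin{proposition}
Let $F=\mathbb{Q}^S$. Suppose that $E$ has a point in
$K\otimes_{F,\iota}\mathbb{Q}_v^{alg}$ for all $v\in S$ and all $\iota$. Then
$E(K)\neq\emptyset$.
\end{proposition}

\begin{proof}
For each pair $(v,\iota)$ there is a finite extension $F_\iota$ of $F$, to which
$\iota$ extends, such that $E(K\otimes_FF_\iota)\neq\emptyset$. The embeddings
$F\rightarrow\mathbb{Q}_v^{alg}$ form a profinite space, and those which extend
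to $F_\iota$ form an open subset. By compactness and the theorem just quoted,
finitely many of the fields $F_\iota$ form a test family. Now apply Proposition
\ref{test}.
\end{proof}

\end{document}
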